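\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Lim}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\partial\Gamma}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title[Peripheral stability and domination]{Peripheral stability and domination for extended geometrically finite representations}
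\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize extended geometrically finite representations by two inequalities on singular values, and use this to sharpen Weisman's relative stability theorem to an equivalence. A convergent sequence of representations satisfies the inequalities with a uniform constant if and only if, up to passing to subsequences, it is peripherally stable. The sequence may pass through Dehn fillings, and need not converge geometrically. When the limit is Zariski dense and relatively Anosov, we show that convergence of limit sets already forces peripheral stability. We also show that one of the two inequalities is not enough by itself, answering a question of Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Two basic facts about Anosov representations are that they are stable under deformation, and that they can be recognized from singular values alone \cite{KLP18,BPS19}. For relatively hyperbolic groups, Weisman \cite{Wei22} introduced the class of \emph{extended geometrically finite} (EGF) representations and proved a relative form of the first fact: EGF representations survive small deformations which are \emph{peripherally stable}.

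Both the EGF property and peripheral stability refer to auxiliary subsets of a flag manifold, which the representation does not determine. This leaves it unclear how far the stability theorem is from optimal. In this paper we prove a relative form of the second fact, and deduce that peripheral stability, with a suitable choice of auxiliary sets, is precisely the condition for a deformation to be \emph{uniformly} EGF.

\subsection{Main definitions}

Throughout, $G$ is a connected semisimple Lie group with finite center and no compact factor, $P$ is a proper symmetric parabolic subgroup, and $\F=G/P$. We fix a non-elementary relatively hyperbolic pair $(\Gamma,\mathcal P)$, where $\Gamma$ is finitely generated and $\mathcal P$ is a finite set of representatives for the peripheral subgroups. We write $\bg$ for the Bowditch boundary, and $\{\Gamma_p:p\in\Pi\}$ for the infinite members of $\mathcal P$, indexed by their fixed points. Let $X$ be the Groves--Manning cusped space for a fixed generating set $S$, and put $|\gamma|=d_X(1,\gamma)$.

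\begin{definition}[\cite{Wei22}]
A representation $\rho:\Gamma\to G$ is \emph{EGF} if it has a \emph{boundary extension}. This consists of a closed invariant set $\Lambda\subset\F$, a continuous equivariant surjection $\phi:\Lambda\to\bg$ whose fibers $\Lambda_z=\phi^{-1}(z)$ are pairwise opposite, and open sets $C_z\subset \F$ for $z\in\bg$, such that:
\begin{enumerate}[(C1)]
\item if $K\subset\bg$ is compact, then $\bigcap_{z\in K}C_z$ is a neighborhood of $\phi^{-1}(\bg- K)$;
\item if $\gamma_j^{\pm1}\to z_\pm\in\bg$ and $x_j\to x\in C_{z_-}$, then $\rho(\gamma_j)x_j$ accumulates only in $\Lambda_{z_+}$.
\end{enumerate}
\end{definition}

Our deformations may change the group. We fix a sequence of \emph{Dehn fillings} $\pi_n:\Gamma\to\Gamma_n$. That is, $\ker\pi_n$ is normally generated by subgroups $N_{H,n}\lhd H$ for $H\in\mathcal P$, and we require that each nontrivial element lie in $N_{H,n}$ for only finitely many $n$. The case $\Gamma_n=\Gamma$ is allowed. For large $n$ the group $\Gamma_n$ is relatively hyperbolic, with its own cusped space $X_n$ and norm $|\cdot|$. Representations $\rho_n:\Gamma_n\to G$ \emph{converge} to $\rho$ if $\rho_n\circ\pi_n\to\rho$ pointwise.

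\begin{definition}\label{def:ps}
Let $\phi$ be a boundary extension for $\rho$. A sequence $\rho_n\to\rho$ is \emph{peripherally stable at $(\rho,\phi)$} if the following holds along every subsequence, for each $p\in\Pi$. Whenever $h_n\in\pi_n(\Gamma_p)$ satisfies $|h_n|\to\infty$ and $x_n\to x\in C_p$, the flags $\rho_n(h_n)x_n$ accumulate only in $\Lambda_p$.
\end{definition}

When $\Gamma_n=\Gamma$, this is the sequential form of \cite[Definition 9.1]{Wei22}.

Let $\mu$ be the Cartan projection and $\theta$ the set of simple roots defining $P$. Let $\chi$ be the sum, with multiplicity, of the roots in the nilradical of $P$. For $g\in G$ set
\[
\|g\|=e^{\chi(\mu(g))},\qquad \gap(g)=\min_{\alpha\in\theta}e^{\alpha(\mu(g))}.
\]
For flags of type $(1,d-1)$ in $\R^d$, these are $(\sigma_1/\sigma_d)^{d-1}$ and $\min(\sigma_1/\sigma_2,\sigma_{d-1}/\sigma_d)$, where the $\sigma_i$ are the singular values.

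Suppose a geodesic in $X$ between two elements of $\Gamma$ visits the group elements $\gamma_0,\dots,\gamma_k$ in order. Each \emph{letter} $t_i=\gamma_{i-1}^{-1}\gamma_i$ lies in $S$ or in a member of $\mathcal P$. We call $t_1\cdots t_k$ a \emph{geodesic word} with $k$ letters.

\begin{definition}
A representation $\rho$ is \emph{$C$-dominated} if every geodesic word $w$ satisfies:
\begin{enumerate}[(D1)]
\item $\|\rho(w)\|\ge C^{-1}\|\rho(u)\|\,\|\rho(v)\|$ whenever $w$ is the concatenation of words $u$ and $v$;
\item $\gap(\rho(w))\ge C^{-1}e^{k/C}$, where $k$ is the number of letters of $w$.
\end{enumerate}
\end{definition}

A peripheral letter counts only once in (D2), however large it is. So peripheral subgroups need not have growing gaps.

\subsection{Main results}

\begin{theorem}\label{thm:char}
A representation $\Gamma\to G$ is EGF if and only if it is $C$-dominated for some $C$.
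\end{theorem}

This gives a meaning to ``uniformly EGF,'' and we can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\rho_n:\Gamma_n\to G$ converge to $\rho:\Gamma\to G$. The following are equivalent.
\begin{enumerate}[(1)]
\item The limit $\rho$ is EGF, and every subsequence of $(\rho_n)$ has a further subsequence which is peripherally stable at some boundary extension of $\rho$.
\item For some $C$, all but finitely many $\rho_n$ are $C$-dominated.
\item For some $C$ and every $k$, all but finitely many $\rho_n$ satisfy {\rm(D1)} and {\rm(D2)} on geodesic words with at most $k$ letters.
\end{enumerate}
These conditions imply that $\rho_n$ is EGF for large $n$. If $(\rho_n)$ is peripherally stable at $(\rho,\phi)$, then there are boundary extensions $\phi_n$ for $\rho_n$ such that $\phi_n^{-1}(z_n)$ accumulates only in $\phi^{-1}(z)$ whenever $z_n\in\bg_n$ converges to $z\in\bg$.
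\end{theorem}

Convergence $z_n\to z$ is defined in Section \ref{sec:relhyp}, and has its usual meaning when $\Gamma_n=\Gamma$. Thus the theorem contains \cite[Theorem 1.4]{Wei22}, and adds to it uniform estimates and a converse. In (3) one in fact needs only a single $k$, depending on $C$ (Proposition \ref{prop:local}).

The $C$-dominated representations form a closed subset of $\Hom(\Gamma,G)$. So, by Baire's theorem, any locally compact family of EGF representations has an open dense subset on which $C$ is locally bounded. Every sequence in the family converging to a point of this subset satisfies (1).

Semicontinuity can be improved to continuity under a hypothesis which mentions only the peripheral subgroups. Let $V$ be the $G$-module described in Section \ref{sec:lie}, and write $\Lim(\rho)\subset\F$ for the $P$-limit set of the image of $\rho$.

\begin{cor}\label{cor:cont}
Let $\rho_n\to\rho$ with $\rho$ EGF. Suppose that whenever $h_n\in\pi_n(\Gamma_p)$ and $|h_n|\to\infty$, each accumulation point of $\rho_n(h_n)$ in $\mathbb P(\End V)$ is also a limit of $\rho(h_j')$ for a divergent sequence $h'_j\in\Gamma_p$. Then $\rho_n$ is EGF for large $n$, and $\Lim(\rho_n)\to\Lim(\rho)$ in the Hausdorff topology.
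\end{cor}

An EGF representation $\rho$ determines a single limit flag $\xi_\rho(z)$ over each conical point $z$ (Lemma \ref{lem:core}).

\begin{cor}\label{cor:analytic}
Let $(\rho_t)$ be a real-analytic family in $\Hom(\Gamma,G)$ with $\rho_0$ EGF. Suppose that for each $H\in\mathcal P$ we have $\rho_t|_H=g_H(t)\rho_0|_H\,g_H(t)^{-1}$, with $g_H$ analytic and $g_H(0)=1$. Then there is a neighborhood of $0$ on which $t\mapsto\xi_{\rho_t}(z)$ is real-analytic for every conical point $z$.
\end{cor}

One would like a converse to the stability theorem which does not assume any uniformity. We prove one for Zariski dense relatively Anosov limits. Recall that $\rho$ is \emph{relatively Anosov} if it has an injective boundary extension $\phi$. In that case $\Lambda=\Lim(\rho)$, and one can take $C_z$ to be the set of flags opposite to $\phi^{-1}(z)$ \cite[Section 4]{Wei22}.

\begin{theorem}\label{thm:limitsets}
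Assume that $P$ contains no simple factor of $G$. Let $\rho$ be Zariski dense and relatively Anosov, with $\phi$, $\Lambda$, $C_z$ as above. Let $\rho_n\to\rho$, where each $\rho_n:\Gamma_n\to G$ is discrete with finite kernel. The following are equivalent.
\begin{enumerate}[(1)]
\item The sequence is peripherally stable at $(\rho,\phi)$.
\item For large $n$, $\rho_n$ is EGF, and $\Lim(\rho_n)\to\Lambda$.
\item There are nonempty closed $\rho_n$-invariant sets $\Lambda_n\subset\F$ accumulating only in $\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{Examples}

Section \ref{sec:examples} shows that two natural strengthenings of these results are false. First, (D1) cannot be dropped from Theorem \ref{thm:char}, even if the gap grows exponentially in $|\gamma|$. This gives a negative answer to Wang's question \cite[Section 1.1]{Wan23} of whether \emph{weakly dominated} representations are EGF.

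Second, the uniformity in Theorem \ref{thm:main} and the Zariski density in Theorem \ref{thm:limitsets} cannot be dropped. In general, \emph{no} condition on $\rho$ and the peripheral restrictions of the $\rho_n$ is equivalent to the conclusion of \cite[Theorem 1.4]{Wei22}. We do not decide whether convergence of limit sets forces uniform domination when $\rho$ is Zariski dense and EGF but not relatively Anosov.

\subsection{Comparison with earlier work}

Weisman extended his stability theorem to Dehn fillings in \cite{Wei25}. Besides an analogue of peripheral stability, that result assumes geometric convergence of the peripheral restrictions. Theorem \ref{thm:main} does not; see Example \ref{ex:nongeom}. For geometrically finite limits in rank one, peripheral stability is equivalent to strong convergence \cite{GW24,Wei25}, a notion studied in the Kleinian case in \cite{JM90,McM99}. Theorem \ref{thm:limitsets} is a higher-rank counterpart of the partial converse of J\o rgensen--Marden \cite{JM90}. Convergence of limit sets was shown in \cite{Wei25} for relatively Anosov $\rho$ and $P$-divergent $\rho_n$. Corollary \ref{cor:analytic} extends a result of Zhu--Zimmer \cite{ZZ22} for relatively Anosov representations.

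Wang \cite{Wan23} characterized the \emph{$P$-divergent} EGF representations using a flow space built from a boundary extension. Theorem \ref{thm:char} needs neither divergence nor boundary data. Condition (D1) is related to Zhu's uniform transversality \cite{Zhu21}, to the Gromov product estimates of Tsouvalas \cite{Tso20}, and to the fast invertibility condition of \cite{QTZ19}. Our use of nested sets along geodesics follows \cite{BPS19,Wei22}.

\subsection{Outline of the paper}

Sections \ref{sec:relhyp} and \ref{sec:lie} contain background and a contraction lemma. We pass from peripheral stability to domination in Section \ref{sec:forward}, and back in Section \ref{sec:back}, which is the heart of the paper. Section \ref{sec:stab} assembles the stability results, Section \ref{sec:relanosov} proves Theorem \ref{thm:limitsets}, and Section \ref{sec:examples} gives the examples.

\section{Relative hyperbolicity}\label{sec:relhyp}

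\subsection{The cusped space}

Let $S$ be a finite symmetric generating set such that $S\cap H$ generates each $H\in\mathcal P$. The space $X$ is the Cayley graph with a combinatorial horoball attached along each coset $gH$ \cite{GM08}. The horoball has vertices $(u,i)$ for $u\in gH$ and \emph{depth} $i\ge0$. Vertical edges join $(u,i)$ to $(u,i+1)$, and horizontal edges join $(u,i)$ to $(v,i)$ when $u^{-1}v$ has length at most $2^i$ in $H$. The graph $X$ is locally finite and hyperbolic. We write $(x|y)$ for the Gromov product at $1$.

We permit finite groups in $\mathcal P$; the Bowditch boundary $\bg$ is the set of accumulation points of $\Gamma$ in $\partial X$. Fix a metric $d$ on the compact space $\overline\Gamma=\Gamma\cup\bg$. A geodesic ray from $1$ to a conical point contains infinitely many group elements. A ray to a parabolic point $q$ contains a last group element $g$, and $q=gp$ for some $p\in\Pi$.

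\begin{lem}\label{lem:vertex}
If a geodesic between two group elements passes within distance $R$ of $\gamma\in\Gamma$, then it contains a group element within distance $2R+11$ of $\gamma$.
\end{lem}
\begin{proof}
Let $m$ be a point of the geodesic within $R$ of $\gamma$. We may assume that $m$ lies on a segment in a horoball joining two group elements. By \cite[Lemma 3.10]{GM08}, this segment is within Hausdorff distance $4$ of a path with the same endpoints, made of two vertical segments and at most three horizontal edges. Since $m$ has depth at most $R$, it is within $R+11$ of an endpoint.
\end{proof}

\subsection{Dehn fillings}

We use the following form of the Dehn filling theorem; see \cite{Osi07,GM08}, \cite[Proposition 2.3]{AGM09} and \cite[Theorem 2.19]{GM18}. For large $n$, the groups $H/N_{H,n}$ embed in $\Gamma_n$, and $\Gamma_n$ is hyperbolic relative to them. Its cusped space $X_n$, for the image of $S$, is $\delta$-hyperbolic with $\delta$ independent of $n$. Each finite subset of $\Gamma$ injects into $\Gamma_n$ for large $n$.

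Up to loops and multiple edges, $X_n$ is the quotient of $X$ by $\ker\pi_n$. So $X\to X_n$ is $1$-Lipschitz, geodesics lift to geodesics, and distances within any finite set of vertices are preserved for large $n$.

Choose three loxodromics $g_i\in\Gamma$ with distinct attracting points. After passing to powers, each $|g_i|$ is much larger than $\delta$, $(g_i^{-1}|g_i)$ and $(g_i|g_j)$ for $j\ne i$. This persists in $X_n$. Hence for large $n$:
\begin{equation}\label{eq:three}
\text{$\bg_n$ contains three points with pairwise Gromov products bounded independently of $n$.}
\end{equation}
In particular $\Gamma_n$ is non-elementary. We discard the finitely many remaining $n$, and often omit $\pi_n$ from the notation.

For $\gamma\in\Gamma_n$, let $\tilde\gamma\in\Gamma$ be a preimage with $|\tilde\gamma|=|\gamma|$. For $\gamma_n\in\Gamma_n$ and $a\in\bg$, we write $\gamma_n\to a$ if $\tilde\gamma_n\to a$. For $z_n\in\bg_n$, we write $z_n\to a$ if $(z_n|\gamma_n)\to\infty$ for some sequence $\gamma_n\to a$.

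\begin{lem}\label{lem:conv}
Let $\gamma_n,\eta_n\in\Gamma_n$ with $\gamma_n\to a$ and $\eta_n\to b$.
\begin{enumerate}[(i)]
\item The products $(\gamma_n|\eta_n)$ tend to infinity if $a=b$, and are bounded if $a\ne b$.
\item For $g\in\Gamma$, we have $g\gamma_n\to ga$ and $\gamma_ng\to a$.
\item If $\gamma_n^{-1}\to a'\neq b$, then $\gamma_n\eta_n\to a$.
\item If $h_n\in\pi_n(\Gamma_p)$ and $|h_n|\to\infty$, then $h_n\to p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $(\gamma_n|\eta_n)\ge(\tilde\gamma_n|\tilde\eta_n)$, which settles the case $a=b$. If $a\neq b$, let $R_0$ bound $(\tilde\gamma_n|\tilde\eta_n)$, and fix an integer $R>R_0+2\delta$. Let $x_n,y_n$ be the vertices at distance $R$ from $1$ on geodesics to $\tilde\gamma_n,\tilde\eta_n$. Then $(x_n|y_n)\le R_0$ in $X$, hence also in $X_n$ for large $n$. Hyperbolicity of $X_n$ gives $\min\{R,(\gamma_n|\eta_n)\}-2\delta\le R_0$, so $(\gamma_n|\eta_n)\le R_0+2\delta$.

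By (i) and compactness, convergence does not depend on the choice of preimages, and any sequence $\gamma_n'$ with $(\gamma_n'|\gamma_n)\to\infty$ also converges to $a$. We use this for the other parts.

(ii) Take $g_n\in\Gamma$ tending to $a$ so slowly that $\pi_n$ preserves the norms of $g_n$ and $gg_n$. Then $(\gamma_n|g_n)\to\infty$, so $(g\gamma_n|gg_n)\to\infty$ and $g\gamma_n\to ga$. Also $(\gamma_n|\gamma_ng)\ge|\gamma_n|-|g|$.

(iii) We have $(\gamma_n|\gamma_n\eta_n)=|\gamma_n|-(\gamma_n^{-1}|\eta_n)\to\infty$.

(iv) Let $h\in\pi_n(\Gamma_p)$, and let $v=(1,i)$ be a vertex of the corresponding horoball. For large $i$ we have $d(h,v)\le i+1$, so $(h|v)\ge(|h|-1)/2$. Thus any two elements of $\pi_n(\Gamma_p)$ with large norm have large Gromov product. Now compare $h_n$ with a sequence in $\Gamma_p$ tending slowly to $p$.
\end{proof}

\section{Contraction in flag manifolds}\label{sec:lie}

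\subsection{A linear model}

Let $\mathfrak n$ be the nilradical of the Lie algebra of $P$, let $m=\dim\mathfrak n$, and let $V\subset\bigwedge^m\mathfrak g$ be the span of the $G$-orbit of the line $\bigwedge^m\mathfrak n$. The facts in this subsection are standard; see \cite[Section 3]{GGKW17}.

The module $V$ is irreducible with highest weight $\chi$, and the orbit of the highest line is a copy of $\F$ in $\mathbb P(V)$. Every nonempty open subset of $\F$ spans $V$. The Killing form induces a nondegenerate invariant symmetric form $B$ on $V$, and flags $x,y$ are opposite exactly when $B(x,y)\ne0$. In particular $B(x,x)=0$.

A Cartan involution gives an inner product on $V$, invariant under a maximal compact subgroup $\mathsf K$. It also gives an orthogonal involution $J$ preserving $\F$, with $B(u,v)=\pm\langle u,Jv\rangle$. So the $B$-adjoint $A^*$ of an operator $A$ has the same singular values as $A$, and $g^*=g^{-1}$ for $g\in G$. The quantities $\|g\|$ and $\gap(g)$ are $\sigma_1$ and $\sigma_1/\sigma_2$ for the action on $V$, and we use the same notation for all nonzero operators.

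We represent flags by unit vectors, and points of $\mathbb P(\End V)$ by operators of norm one. Give $\mathbb P(V)$ the metric $d(x,y)=|x\wedge y|$, and write $\N(Y,\eta)$ for the open $\eta$-neighborhood of $Y$ in $\F$. Taking second exterior powers gives
\begin{gather}
d(Ax,Ay)\le\frac{\sigma_1(A)\sigma_2(A)}{|Ax|\,|Ay|}\,d(x,y),\label{eq:lip}\\
\|gh\|\ge c\|g\|\|h\|\ \Longrightarrow\ \gap(gh)\ge c^2\gap(g)\gap(h).\label{eq:gapmult}
\end{gather}

Suppose that $g_n\to W$ in $\mathbb P(\End V)$. If $x_n\to x$ in $\F$ and $Wx\neq0$, then $g_nx_n\to Wx$ in $\F$. By the Cartan decomposition, $g/\|g\|$ is within $1/\gap(g)$ of an operator $\pm B(y,\cdot)\,x$ with $x,y\in\F$. So $W$ has rank one exactly when $\gap(g_n)\to\infty$, and then $W=\pm B(\im W^*,\cdot)\im W$ with $\im W,\im W^*\in\F$. The $P$-limit set of a group is the set of images of its rank-one limits.

\subsection{Nested sets}

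The next lemma plays the role of the contraction estimate in \cite[Section 7]{Wei22}. Its proof adapts the dilation trick of Earle--Hamilton \cite{EH70}.

\begin{lem}\label{lem:nest}
For all $\eta,\kappa>0$ there is $c>0$ with the following property. Let $Y_0,\dots,Y_r\subset\F$ be nonempty, and let $g_1,\dots,g_r\in G$ satisfy $g_i\N(Y_i,\eta)\subset Y_{i-1}$. Suppose that for each $i<r$ there is a flag $y_i$ with $|B(x,y_i)|\ge\kappa$ for all $x\in Y_i$. Then
\[
\gap(g_1\cdots g_r)\ge ce^{cr},\qquad \|g_1\cdots g_r\|\ge c\,\|g_1\cdots g_i\|\,\|g_{i+1}\cdots g_r\|\quad\text{for all }i.
\]
\end{lem}
\begin{proof}
All constants below depend only on $\eta$ and $\kappa$.

\emph{Step 1.} There is $c_1>0$ such that $|B(x,y)|\ge c_1$ whenever $y$ is opposite to every flag of $\N(x,\eta)$. Otherwise there are such pairs $(x_j,y_j)$ converging to a non-opposite pair $(x,y)$. Write $y_j=k_jy$ with $k_j\to1$ in $\mathsf K$. Then $k_jx$ is not opposite to $y_j$, but lies in $\N(x_j,\eta)$ for large $j$, a contradiction.

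Now suppose that $g\N(x,\eta)\subset Y_i$ for some $i<r$. For $x'\in\N(x,\eta)$ we have
\[
\kappa|gx'|\le|B(gx',y_i)|=|B(x',g^{-1}y_i)|\le|g^{-1}y_i|.
\]
Since $\N(x,\eta)$ spans $V$ and $\mathsf K$ is transitive on $\F$, this gives $|g^{-1}y_i|\ge c_2\|g\|$. The flag $g^{-1}y_i$ is opposite to all of $\N(x,\eta)$, so
\begin{equation}\label{eq:norm}
|gx|\ge|B(x,g^{-1}y_i)|\ge c_1c_2\|g\|.
\end{equation}
Apply \eqref{eq:norm} to $g_{i+1}\cdots g_r$ at a flag $x\in Y_r$, and to $g_1\cdots g_i$ at the image of $x$ in $Y_i$. This proves the second inequality.

\emph{Step 2.} Let $Z$ be the element of the Cartan subspace on which the roots in $\theta$ equal $1$ and the other simple roots vanish. It is fixed by the stabilizer of the standard opposite pair of flags. So it determines an element $Z_{x,y}\in\mathfrak g$ for each opposite pair $(x,y)$, continuously and equivariantly. This element acts on $x$ by $\chi(Z)$, and is diagonalizable on the hyperplane $y^\perp=\ker B(y,\cdot)$ with eigenvalues at most $\chi(Z)-1$.

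Choose $x_r\in Y_r$, and put $x_{i-1}=g_ix_i$ and $y_i'=(g_1\cdots g_i)^{-1}y_0$. By Step 1, the pairs $(x_i,y_i')$ for $i\ge1$ lie in a fixed compact set of opposite pairs. So there is a uniform $\eps>0$ such that each $u_i=\exp(-\eps Z_{x_i,y_i'})$ moves every flag by less than $\eta/2$.

The elements $g_iu_i$ satisfy the hypotheses of the lemma with $\eta/2$ in place of $\eta$. Let $g=g_1\cdots g_r$. By equivariance, the product $g'=g_1u_1\cdots g_ru_r$ equals $gu_r^r$. Then \eqref{eq:norm} gives
\[
\|g'\|\le c_3^{-1}|g'x_r|\le c_3^{-1}e^{-r\eps\chi(Z)}\|g\|.
\]
For a unit vector $v\in (y_r')^\perp$, we get
\[
|gv|=|g'u_r^{-r}v|\le\|g'\|\,c_4^{-1}e^{r\eps(\chi(Z)-1)}\le(c_3c_4)^{-1}e^{-r\eps}\|g\|.
\]
This holds on a hyperplane, so it bounds $\sigma_2(g)$.
\end{proof}

\section{From peripheral stability to domination}\label{sec:forward}

\begin{prop}\label{prop:forward}
Suppose that $\rho_n\to\rho$ is peripherally stable at $(\rho,\phi)$.
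\begin{enumerate}[(a)]
\item For some $C$, all but finitely many $\rho_n$ are $C$-dominated.
\item If, along a subsequence, $\gamma_n\to a$ and $\rho_n(\gamma_n)$ converges projectively to a rank-one operator $W$, then $\im W\in\Lambda_a$.
\end{enumerate}
\end{prop}
\begin{proof}
By compactness of $\overline\Gamma$, there is $D>0$ such that $d(u,v)\ge D$ whenever $u,v\in\Gamma-\{1\}$ and $(u|v)=0$. Shrink $D$ so that every point of $\overline\Gamma$ is at distance at least $D$ from some point of $\bg$.

By (C1), antipodality and compactness, there are $\eta,\kappa>0$ with the following property. If $z,b\in\bg$ satisfy $d(z,b)\ge D/2$, and $d(x,\Lambda_z)\le2\eta$, then $x\in C_b$ and $|B(x,y)|\ge\kappa$ for all $y\in\Lambda_b$. We are free to decrease $\eta$. Fix $0<\eps<D/2$, and for $w\in\Gamma$ define
\begin{align*}
K(w)&=\{x\in\F: d(x,\Lambda_z)\le2\eta\text{ for some }z\text{ with }d(z,w^{-1})\ge D/2\},\\
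U(w)&=\{x\in\F: d(x,\Lambda_z)<\eta\text{ for some }z\text{ with }d(z,w)<\eps\}.
\end{align*}
The first set is compact and nonempty, and the second is open.

\emph{Step 1: there is $\ell\ge1$ such that $\rho(w)K(w)\subset U(w)$ whenever $|w|\ge\ell$.} If not, we find $w_j\to a$ with $w_j^{-1}\to b$, and $x_j\in K(w_j)$ converging to some $x$, with $\rho(w_j)x_j\notin U(w_j)$. Then $x\in C_b$, so by (C2) the flags $\rho(w_j)x_j$ accumulate only in $\Lambda_a$. But $U(w_j)\supset\N(\Lambda_a,\eta)$ for large $j$.

Call $w=gt\in\Gamma$ an \emph{$n$-piece} if it is the lift of a geodesic word of $\Gamma_n$ with last letter $t$, and $|g|<\ell\le|w|$.

\emph{Step 2: for large $n$, every $n$-piece $w$ satisfies $\rho_n(w)K(w)\subset U(w)$.} Suppose this fails along a subsequence, for pieces $w_n=gt_n$ with $g$ fixed. If $t_n$ is bounded we may assume it is constant, and we contradict Step 1 since $\rho_n\to\rho$. Otherwise we may assume that $t_n\in\Gamma_p$ and $|\pi_nt_n|=|t_n|\to\infty$. Then $w_n^{-1}\to p$ and $w_n\to gp$. Any limit of flags $x_n\in K(w_n)$ lies in $C_p$. By peripheral stability, $\rho_n(w_n)x_n$ accumulates only in $\rho(g)\Lambda_p=\Lambda_{gp}$, so it eventually lies in $U(w_n)$. This is a contradiction.

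\emph{Step 3.} Lift a geodesic word of $\Gamma_n$. Reading from the left, cut it as $w_1\cdots w_rw'$, where the $w_i$ are $n$-pieces and $|w'|<\ell$. Each piece has at most $\ell$ letters if we take $\ell$ to be an integer. Elements of norm less than $\ell$ have $\rho_n$-images in a fixed compact set, so we may assume $r\ge1$.

Put $Y_{i-1}=U(w_i)$ for $1\le i\le r$, and let $Y_r$ be a fiber $\Lambda_z$ with $d(z,w_r^{-1})\ge D$. Since $(w_i^{-1}|w_{i+1})=0$, we have $\N(Y_i,\eta)\subset K(w_i)$ for all $i\ge1$. Hence $\rho_n(w_i)\N(Y_i,\eta)\subset Y_{i-1}$ by Step 2. Any flag lying over a point at distance at least $D$ from $w_i$ pairs with every flag in $Y_{i-1}$ to at least $\kappa$.

So Lemma \ref{lem:nest} applies. It gives (D2), and it gives (D1) for cuts between pieces. Any other cut differs from one of these by an element of norm less than $\ell$. This proves (a).

For (b), increase $\ell$ so that $d(u,v)<\eps$ whenever $u,v\in\Gamma$ and $(u|v)\ge\ell$. Cut a geodesic word for $\gamma_n$ as above. For large $n$ we have $d(w_1,a)<2\eps$, and $\rho_n(\gamma_n)$ maps a ball of radius independent of $n$ into $U(w_1)$. Along a subsequence these balls contain a common open set, hence a common flag $x$ with $Wx\ne0$. So $\im W=\lim\rho_n(\gamma_n)x$ is within $\eta$ of a fiber $\Lambda_z$ with $d(z,a)\le3\eps$. Now let $\eta,\eps\to0$.
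\end{proof}

\section{From domination to boundary extensions}\label{sec:back}

In this section $\rho_n\to\rho$, and every $\rho_n$ is $C$-dominated. We do not assume that $\rho$ is EGF. We build a boundary extension for $\rho$ which is large enough to absorb all of the limiting behavior of the sequence.

\subsection{Limit operators}

Pass to a subsequence so that the closures of the sets
\[
\{(\rho_n(\gamma),\tilde\gamma,\widetilde{\gamma^{-1}}):\gamma\in\Gamma_n\}\subset\mathbb P(\End V)\times\overline\Gamma\times\overline\Gamma
\]
converge in the Hausdorff topology. Let $\M$ be the part of the limit lying over $\bg\times\bg$. It is compact. A triple $(W,a,b)$ lies in $\M$ exactly when there are $\gamma_n\in\Gamma_n$ with
\[
\rho_n(\gamma_n)\to W,\qquad\gamma_n\to a,\qquad\gamma_n^{-1}\to b,
\]
and it makes no difference whether we ask for this along the whole sequence or along a subsequence.

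The Hausdorff limit contains $(\rho(\gamma),\gamma,\gamma^{-1})$ for each $\gamma\in\Gamma$, so $\M$ contains every limit of these triples along divergent sequences in $\Gamma$. If $(W,a,b)\in\M$ and $g,g'\in\Gamma$, then $(W^*,b,a)$ and $(\rho(g)W\rho(g'),ga,g'^{-1}b)$ lie in $\M$, by Lemma \ref{lem:conv}(ii).

\begin{lem}\label{lem:M}
\begin{enumerate}[(a)]
\item Let $(W_i,a_i,b_i)\in\M$ for $1\le i\le r$, with $b_i\ne a_{i+1}$ for $i<r$. Then $W=W_1\cdots W_r$ is nonzero, $(W,a_1,b_r)\in\M$, and $\gap(W)\ge C^{-1}e^{r/C}$.
\item If $(W,a,b)\in\M$ and $a$ or $b$ is conical, then $W$ has rank one.
\end{enumerate}
\end{lem}
\begin{proof}
(a) First let $r=2$, and let $\gamma_n,\eta_n$ realize the two triples. By Lemma \ref{lem:conv}(i), $(\gamma_n^{-1}|\eta_n)$ is bounded. By Lemma \ref{lem:vertex}, a geodesic from $1$ to $\gamma_n\eta_n$ contains a group element $\gamma_ns_n$ with $|s_n|$ bounded. Then (D1) gives
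\[
\|\rho_n(\gamma_n\eta_n)\|\ge C^{-1}\|\rho_n(s_n)\|^{-2}\,\|\rho_n(\gamma_n)\|\,\|\rho_n(\eta_n)\|.
\]
Since $\rho_n(s_n)$ is bounded, $W_1W_2\neq0$. By Lemma \ref{lem:conv}(iii), $\gamma_n\eta_n$ realizes $(W_1W_2,a_1,b_2)$.

By induction, if $\gamma_{i,n}$ realizes the $i$th triple, then $\gamma_{i,n}\cdots\gamma_{j,n}$ realizes $(W_i\cdots W_j,a_i,b_j)$. As above, a geodesic from $1$ to $\gamma_{1,n}\cdots\gamma_{r,n}$ contains a group element within bounded distance of each of the $r+1$ initial subproducts. The distances between these subproducts tend to infinity. So the geodesic word has at least $r$ letters for large $n$, and (D2) gives the gap estimate.

(b) Taking adjoints, we may assume that $a$ is conical. Let $\gamma_n$ realize the triple. Lifts of geodesics from $1$ to $\gamma_n$ subconverge to a ray ending at $a$, which contains infinitely many group elements. So the number of letters is unbounded, and (D2) applies.
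\end{proof}

Define the \emph{core} to be
\[
\Lambda^0=\{(\im W,a):(W,a,b)\in\M\text{ and $W$ has rank one}\}\subset\F\times\bg.
\]
It is compact and $\Gamma$-invariant. Write $\Lambda^0_z\subset\F$ for its fiber over $z$.

\begin{lem}\label{lem:core}
\begin{enumerate}[(a)]
\item If $(W,a,b)\in\M$ and $x\in\Lambda^0_z$ with $z\ne b$, then $Wx\ne0$ and $Wx\in\Lambda^0_a$.
\item Fibers of $\Lambda^0$ over distinct points are opposite.
\item All fibers are nonempty, and fibers over conical points are singletons.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=\im W'$ with $(W',z,b')\in\M$. Part (a) is Lemma \ref{lem:M}(a) for the product $WW'$. If $W$ has rank one and $a\ne z$, the same lemma gives $W^*W'\neq0$. This says that $B(\im W,\im W')\ne0$, proving (b).

For (c), let $z$ be conical and let $\gamma_j$ be the group elements on a ray from $1$ to $z$. Along a subsequence, $\rho(\gamma_j)\to W$, $\gamma_j^{-1}\to b$, and $\gamma_j^{-1}z\to u$. We have $u\ne b$, since $1$ lies on a geodesic from $\gamma_j^{-1}$ to $\gamma_j^{-1}z$. By Lemma \ref{lem:M}(b), $W$ has rank one, so $\im W\in\Lambda^0_z$.

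If $x\in\Lambda^0_z$, then $\rho(\gamma_j)^{-1}x$ subconverges to some $x'\in\Lambda^0_u$. Since $Wx'\neq0$, we get $x=Wx'=\im W$. Finally, conical points are dense and $\Lambda^0$ is compact, so no fiber is empty.
\end{proof}

\subsection{Thickening the core}

The core need not be a boundary set, because limit operators of higher rank can send open sets outside of it. We correct this with a trapping region, defined by an adapted distance function as in hyperbolic dynamics.

\begin{prop}\label{prop:back}
For every $\eps>0$, the representation $\rho$ has a boundary extension $\phi$ with $\Lambda^0_z\subset\Lambda_z\subset\N(\Lambda^0_z,\eps)$ for all $z$, such that
\begin{equation}\label{eq:key}
(W,a,b)\in\M\text{ and }x\in C_b\quad\Longrightarrow\quad Wx\ne0\text{ and }Wx\in\Lambda_a.
\end{equation}
The subsequence of $(\rho_n)$ chosen above is peripherally stable at $(\rho,\phi)$.
\end{prop}
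\begin{proof}
\emph{Step 1: the trapping region.} For $p\in\Pi$, choose a compact set $K_p\subset\bg-\{p\}$ with $\Gamma_pK_p=\bg-\{p\}$, and let $Y_p=\bigcup_{z\in K_p}\Lambda^0_z$. By Lemma \ref{lem:core}(a) and compactness, there are $\eta,c\in(0,1)$ such that $|Wx|\ge c$ whenever $(W,a,p)\in\M$ and $x\in\N(Y_p,\eta)$. By \eqref{eq:lip}, such a $W$ is Lipschitz on $\N(Y_p,\eta)$ with constant $\lambda/\gap(W)\le\lambda$, where $\lambda=c^{-2}$.

A \emph{chain of length $i$ from $q$ to $p$} is a product $W=W_1\cdots W_i$, where
\[
(W_j,a_j,p_j)\in\M,\qquad p_j\in\Pi,\qquad a_j\in K_{p_{j-1}},\qquad p_0=p,\quad p_i=q.
\]
The identity counts as a chain of length zero from $q$ to $q$. For $i\ge1$, Lemma \ref{lem:M}(a) gives $(W,a_1,q)\in\M$, so $WY_q\subset Y_p$. That lemma also provides $r\ge1$ such that every chain of length $r$ from $q$ is $\frac12$-Lipschitz on $\N(Y_q,\eta)$.

For $x\in\N(Y_q,\eta)$, define
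\[
f_q(x)=\sup\ 2^{i/r}\,d(Wx,Y_p),
\]
where the supremum is over $p\in\Pi$, $0\le i<r$, and chains $W$ of length $i$ from $q$ to $p$. This function is Lipschitz, vanishes on $Y_q$, and satisfies $f_q(x)\ge d(x,Y_q)$.

Let $W$ be a chain of length one from $q$ to $p$, and suppose $d(x,Y_q)<\eta/\lambda$. Then $Wx\in\N(Y_p,\eta)$, and we claim that
\[
f_p(Wx)\le2^{-1/r}f_q(x).
\]
Indeed, composing $W$ with a chain of length $i$ from $p$ gives a chain of length $i+1$ from $q$. If $i+1<r$, the corresponding term of $f_p(Wx)$ is $2^{-1/r}$ times a term of $f_q(x)$. If $i+1=r$, it is at most $2^{(r-1)/r}\cdot\frac12d(x,Y_q)\le 2^{-1/r}f_q(x)$.

Fix $0<\eps'<\min\{\eta,\eps\}/\lambda$, and let $O_p=\{f_p<\eps'\}$. This is an open set containing $Y_p$, and we have shown that
\begin{equation}\label{eq:trap}
W\,\overline{O_q}\subset O_p\quad\text{whenever }(W,a,q)\in\M,\ q\in\Pi,\ a\in K_p.
\end{equation}

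\emph{Step 2: the boundary set.} Define
\[
\Lambda=\Lambda^0\cup\{(Wx,a): q\in\Pi,\ (W,a,q)\in\M,\ x\in\overline{O_q}\}\subset\F\times\bg.
\]
This set is compact and $\Gamma$-invariant. By Lemma \ref{lem:core}(a) and the Lipschitz bound, each fiber $\Lambda_a$ lies within $\lambda\eps'$ of $\Lambda^0_a$.

The group $\Gamma$ acts cocompactly on distinct pairs in $\bg$, and over a compact set of distinct pairs the fibers of $\Lambda^0$ are uniformly opposite. So, if $\eps'$ is small enough, distinct fibers of $\Lambda$ are opposite. In particular they are disjoint. We may therefore view $\Lambda$ as a compact subset of $\F$, with a continuous equivariant surjection $\phi:\Lambda\to\bg$. By \eqref{eq:trap}, $\Lambda_z\subset O_p$ for all $z\in K_p$.

\emph{Step 3: the sets $C_b$.} For conical $b$, let $C_b$ be the set of flags opposite to $\Lambda^0_b$. For parabolic $b$, let
\[
C_b=\bigcup\{\rho(g)O_p: p\in\Pi,\ g\in\Gamma,\ gp=b\}.
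\]
These sets are open and equivariant. By Step 2 and the choice of $K_p$, we have $\Lambda_z\subset C_b$ whenever $z\ne b$.

Next we check \eqref{eq:key}. If $b$ is conical, then $W$ has rank one, with $\im W^*\in\Lambda^0_b$ and $\im W\in\Lambda^0_a$, so the claim is clear. If $b=gp$ and $x=\rho(g)x'$ with $x'\in O_p$, then $(W\rho(g),a,p)\in\M$. So $Wx=W\rho(g)x'$ is nonzero, and lies in $\Lambda_a$ by definition.

Applying \eqref{eq:key} to limits of $\rho(\gamma_j)$ gives (C2). By Lemma \ref{lem:conv}(iv), any limit $W$ of elements $\rho_n(h_n)$ as in Definition \ref{def:ps} satisfies $(W,p,p)\in\M$. So \eqref{eq:key} also gives peripheral stability.

\emph{Step 4: condition {\rm(C1)}.} Here we argue as in \cite[Section 4.2]{Wei22}. If (C1) fails, there are $z_j\to z$ and $x_j\to x\in\Lambda_w$, with $w\ne z$ and $x_j\notin C_{z_j}$. If infinitely many $z_j$ are conical, then $x$ fails to be opposite to some flag in $\Lambda^0_z$, which is impossible.

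Otherwise we may write $z_j=g_jp$, where $p\in\Pi$ is fixed and $g_j$ is the last group element on a ray from $1$ to $z_j$. If $g_j$ is bounded, then $z_j=z$ infinitely often, contradicting the fact that $C_z$ is a neighborhood of $x$. If not, then along a subsequence $g_j\to z$ and $g_j^{-1}\to b$. We have $b\ne p$, since $1$ lies on a geodesic from $g_j^{-1}$ to $p$. As $x\in C_z$, (C2) shows that $\rho(g_j)^{-1}x_j$ accumulates only in $\Lambda_b\subset C_p$. So $x_j\in\rho(g_j)C_p=C_{z_j}$ for large $j$, a contradiction.
\end{proof}

For the constant sequence $\rho_n=\rho$, the set $\M$ consists exactly of the limits of $(\rho(\gamma_j),\gamma_j,\gamma_j^{-1})$ along divergent sequences. We then denote it by $\M(\rho)$. Its core projects onto $\Lim(\rho)$, and $\xi_\rho(z)$ is the flag in the core over a conical point $z$.

\section{Relative stability}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:char}]
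If $\rho$ is EGF, the constant sequence is peripherally stable by (C2), so $\rho$ is dominated by Proposition \ref{prop:forward}. The converse is Proposition \ref{prop:back} for the constant sequence.
\end{proof}

\subsection{A local-to-global principle}

The next result is a form of the avalanche principle \cite{GS01}.

\begin{prop}\label{prop:local}
For each $C$ there are $k$ and $C'$, depending only on $C$, $G$ and $P$, with the following property. If a representation satisfies {\rm(D1)} and {\rm(D2)} with constant $C$ on geodesic words with at most $4k$ letters, then it is $C'$-dominated.
\end{prop}
\begin{proof}
We may assume $C\ge1$. Put $\eta=1/(16C)$. By \eqref{eq:lip}, for sufficiently small $\eps<1/(4C)$ we have:
\begin{enumerate}[$(*)$]
\item Let $x,x',y$ be flags with $|B(y,x')|\ge1/(2C)$, and let $A$ be an operator on $V\otimes\mathbb C$ within $2\eps$ of $\pm B(y,\cdot)x$. Then $A$ is $\frac12$-Lipschitz on the $2\eta$-ball about $x'$ in $\mathbb P(V\otimes\mathbb C)$, and maps it into the $\eta$-ball about $x$.
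\end{enumerate}
Choose $k$ so that $C^{-1}e^{k/C}>1/\eps$. Cut a geodesic word with at least $k$ letters into blocks $w_1,\dots,w_r$, each having between $k$ and $2k$ letters. By (D2), $\rho(w_i)/\|\rho(w_i)\|$ is within $\eps$ of some $\pm B(y_i,\cdot)x_i$. By (D1),
\[
|B(y_i,x_{i+1})|\ge C^{-1}-2\eps\ge1/(2C).
\]
Put $x_{r+1}=Jy_r$ and $Y_i=\N(x_{i+1},\eta)$. By $(*)$, Lemma \ref{lem:nest} applies, with the flags $Jx_{i+1}$ and $\kappa=1/2$. This proves (D2). It also proves (D1), with some constant $c^{-1}$, when $u$ and $v$ both have at least $k$ letters, since we can cut them separately.

Finally, suppose that $u$ has fewer than $k$ letters and $uv$ has more than $4k$. Write $v=v_1v_2$, where $v_1$ has $k$ letters. Then
\[
\|\rho(uv)\|\ge c\|\rho(uv_1)\|\|\rho(v_2)\|\ge cC^{-1}\|\rho(u)\|\|\rho(v_1)\|\|\rho(v_2)\|\ge cC^{-1}\|\rho(u)\|\|\rho(v)\|.
\]
The case where $v$ is short is symmetric.
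\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (2) and (3) are equivalent by Proposition \ref{prop:local}, and (2) implies (1) by Proposition \ref{prop:back}. If (2) fails, there is a subsequence whose $j$th term is not $j$-dominated. By Proposition \ref{prop:forward}(a), it has no peripherally stable subsequence, so (1) fails.

Under these conditions $\rho_n$ is EGF for large $n$, by Theorem \ref{thm:char} applied to $\Gamma_n$. Let $\phi_n$ be the extension given by Proposition \ref{prop:back} for the single representation $\rho_n$, with $\eps=1/n$. Assume peripheral stability at $(\rho,\phi)$, and suppose that $z_n\to z$ and that $x_n\in\phi_n^{-1}(z_n)$ converges to $x$ along a subsequence.

There is a triple $(W_n,z_n,b_n)\in\M(\rho_n)$, where $W_n$ has rank one and $d(\im W_n,x_n)<1/n$. Choose $\gamma_n\in\Gamma_n$ with $(\gamma_n|z_n)\ge n$, and with $\rho_n(\gamma_n)$ projectively within $1/n$ of $W_n$. Then $\gamma_n\to z$ by Lemma \ref{lem:conv}(i), and $\rho_n(\gamma_n)$ subconverges to a rank-one operator with image $x$. Proposition \ref{prop:forward}(b) gives $x\in\Lambda_z$.
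\end{proof}

\subsection{Variation of limit sets}

\begin{lem}\label{lem:limits}
If $\rho_n\to\rho$ is peripherally stable at $(\rho,\phi)$, then $\Lim(\rho_n)$ accumulates only in $\Lambda$, and $\Lim(\rho)\subset\liminf\Lim(\rho_n)$.
\end{lem}
\begin{proof}
The first claim follows from the preceding proof, since $\Lim(\rho_n)$ lies in the domain of $\phi_n$ and every sequence $z_n\in\bg_n$ subconverges. For the second, let $x=\im W$, where $(W,a,b)\in\M(\rho)$ and $W$ has rank one. Take a loxodromic $g\in\Gamma$ whose attracting point is not $b$. By Lemma \ref{lem:M}, any limit $W'$ of $\rho(g^j)$ has rank one, with $W'W'\neq0$ and $WW'\ne0$.

So some $\rho(g^j)$ is proximal on $V$, with an attracting flag $x'$ satisfying $Wx'\ne0$. For large $n$, $\rho_n(g^j)$ is proximal, and its attracting flag lies in $\Lim(\rho_n)$ and tends to $x'$. The set $\liminf\Lim(\rho_n)$ is closed and $\rho(\Gamma)$-invariant. It contains $x'$, hence $Wx'=x$.
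\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
By hypothesis, each accumulation point $W$ of $\rho_n(h_n)$ satisfies $(W,p,p)\in\M(\rho)$. By \eqref{eq:key}, the sequence is peripherally stable at every extension which Proposition \ref{prop:back} provides for the single representation $\rho$. The boundary sets of these extensions lie in arbitrarily small neighborhoods of $\Lim(\rho)$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:limits}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
By Corollary \ref{cor:cont}, $\rho_t$ is EGF for small $t$. Let $\rho_0$ be $C$-dominated, and take $\eta,\eps,k$ as in the proof of Proposition \ref{prop:local}. Extend the operators $g_H(t)$ and $\rho_t(s)$, for $s\in S$, holomorphically in $t$. Every letter $s$ then satisfies $\|\rho_t(s)-\rho_0(s)\|\le O(|t|)\|\rho_0(s)\|$, uniformly in $s$.

For a geodesic word $w=s_1\cdots s_k$, (D1) gives $\prod\|\rho_0(s_i)\|\le C^k\|\rho_0(w)\|$. So, on a complex neighborhood of $0$ independent of $w$, we have $\|\rho_t(w)-\rho_0(w)\|\le\eps\|\rho_0(w)\|$.

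Cut a ray to $z$ into blocks $w_1,w_2,\dots$ of $k$ letters, and define the flags $x_i$ from $\rho_0$ as before. By $(*)$, the holomorphic maps $t\mapsto\rho_t(w_1\cdots w_i)x_{i+1}$ converge uniformly. For real $t$, the element $\rho_t(w_1\cdots w_i)$ sends the whole ball $\N(x_{i+1},\eta)$ arbitrarily close to the limit. So the limit is the image of a rank-one limit of these elements, which is $\xi_{\rho_t}(z)$.
\end{proof}

\section{Relatively Anosov representations}\label{sec:relanosov}

\begin{proof}[Proof of Theorem \ref{thm:limitsets}]
By Theorem \ref{thm:main} and Lemma \ref{lem:limits}, (1) implies (2), and clearly (2) implies (3). Assume (3), and identify $\Lambda$ with $\bg$. The action of $\Gamma$ on $\Lambda$ is minimal, so $\Lambda_n\to\Lambda$. By Zariski density, $\Lambda$ spans $V$. By the hypothesis on $P$, the function $\|\cdot\|$ is proper on $G$. We first observe:
\begin{enumerate}[$(\dagger)$]
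\item Suppose that $g_n\to\infty$ in $G$, and that $g_n$ preserves a closed set $\Lambda_n'$ with $\Lambda'_n\to\Lambda$. Then every projective limit $W$ of $g_n$ has rank one, and $\im W,\im W^*\in\Lambda$.
\end{enumerate}
Indeed, $W^*W=\lim\|g_n\|^{-2}\,\mathrm{id}=0$, so no two flags in the image of $W$ are opposite. The nonzero vectors $Wx$ with $x\in\Lambda$ represent flags in $\Lambda$, and distinct flags in $\Lambda$ are opposite. So these vectors are all proportional, and $W$ has rank one because $\Lambda$ spans $V$. The same applies to $W^*$.

Let $h_n\in\pi_n(\Gamma_p)$ with $|h_n|\to\infty$. We pass to subsequences freely. Peripheral subgroups of relatively Anosov groups are virtually nilpotent \cite{KL23,ZZ22}. So $\Gamma_p$ has a finite-index subgroup $H$ with a central element $c$ of infinite order, and $p$ is the only point of $\Lambda$ fixed by $c$. We may assume that $h_n\in\pi_n(Hf)$ for a fixed $f\in\Gamma_p$.

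\emph{Case 1: $\rho_n(h_n)\to\infty$.} Let $W$ be a projective limit. Then $W\rho(f)^{-1}$ commutes with $\rho(c)$, so $c$ fixes $\im W$. By $(\dagger)$, $\im W=p$. Using $h_n^{-1}$, we likewise get $\im W^*=p$. Hence $\rho_n(h_n)x_n\to p$ whenever $x_n\to x\in C_p$, as required.

\emph{Case 2: $\rho_n(h_n)\to A\in G$.} We show that this cannot happen. Let $\hat\Gamma$ be a Chabauty limit of the groups $\rho_n(\Gamma_n)$. It contains $\rho(\Gamma)$ and $A$, and it preserves $\Lambda$. By the Zassenhaus lemma \cite[Theorem 8.16]{Rag72}, its Lie algebra is nilpotent. By Zariski density this Lie algebra is an ideal, so it is zero and $\hat\Gamma$ is discrete.

It follows that if $\rho_n(e_n)\to1$, then $\rho_n(e_n)=1$ for large $n$. Otherwise suitable powers would converge to nontrivial elements of $\hat\Gamma$ arbitrarily near $1$. Also, $(\dagger)$ shows that $\hat\Gamma$ acts on $\Lambda$ as a convergence group. Since $A\rho(f)^{-1}$ commutes with $\rho(c)$, we have $Ap=p$.

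We use three facts about convergence groups \cite{Tuk94,Tuk98}. A parabolic element and a loxodromic element never share a fixed point. An infinite point stabilizer without loxodromics acts properly discontinuously on the complement of the point. Such a point is not conical.

Take a parabolic point $q\neq p$ for $\Gamma$. By these facts $q$ is not conical for $\hat\Gamma$, so neither is $q'=Aq$. Thus $q'$ is a parabolic point for $\Gamma$, and $q'\ne p$. The groups $A\rho(\Gamma_q)A^{-1}$ and $\rho(\Gamma_{q'})$ both act cocompactly on $\Lambda-\{q'\}$, so both have finite index in the stabilizer of $q'$ in $\hat\Gamma$. Hence there are infinite-order elements $u\in\Gamma_q$ and $u'\in\Gamma_{q'}$ with $A\rho(u)A^{-1}=\rho(u')$.

Therefore $e_n=h_nuh_n^{-1}u'^{-1}$ lies in $\ker\rho_n$ for large $n$. This kernel is a finite normal subgroup, so it acts trivially on $\bg_n$, and \eqref{eq:three} shows that $|e_n|$ is bounded. We may thus assume that $e_n=\pi_n(e)$ for a fixed $e$, and then $\rho(e)=1$. Now $h_nu=eu'h_n$ in $\Gamma_n$. By Lemma \ref{lem:conv}, the left side converges to $p$ and the right side to $eu'p=u'p$. But $u'$ fixes only $q'$, a contradiction.
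\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section $\Gamma$ is free on $a,b$, and $S=\{a^{\pm1},b^{\pm1}\}$. For $G=\SL(d,\R)$ we use flags of type $(1,d-1)$, and $\sigma_i$ refers to the action on $\R^d$.

\subsection{Gaps alone are not enough}

\begin{prop}
Let $\mathcal P=\{\langle a\rangle,\langle b\rangle\}$. There is a representation $\rho:\Gamma\to\SL(4,\R)$ with $\rho(a)$ and $\rho(b)$ unipotent which is not EGF, but satisfies $(\sigma_1/\sigma_2)(\rho(\gamma))\ge ce^{c|\gamma|}$ for some $c>0$ and all $\gamma\in\Gamma$.
\end{prop}
\begin{proof}
Let $u_t$ be the upper triangular matrix with entries $t^{j-i}/(j-i)!$. Define $Q$ by $Qe_i=e_{i+1}$ for $i\le3$ and $Qe_4=-e_1$. For a large number $T$, set $\rho(a)=u_T$ and $\rho(b)=Q^{-1}u_TQ$.

The limit flag of $\rho(a^n)$ is $\langle e_1\rangle\subset\langle e_1,e_2,e_3\rangle$, and that of $\rho(b^n)$ is $\langle e_4\rangle\subset\langle e_4,e_1,e_2\rangle$. These are not opposite. A boundary extension would contain them in distinct fibers, by Proposition \ref{prop:forward}(b). So $\rho$ is not EGF.

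For nonzero integers $i,j$, put $s=iT$, $t=jT$, $m=\min\{|s|,|t|\}$ and $M=\max\{|s|,|t|\}$. Constants below are absolute. The $(1,4)$ entry of $u_sQu_t$ is
\[
\tfrac1{12}\,st\,(2s^2+3st+2t^2)-1.
\]
The quadratic form is definite, so this has size comparable to $mM^3$. All other entries are polynomials of degree at most $3$ in $s,t$. Hence $g=\rho(b^ia^j)=Q^{-1}u_sQu_t$ is a scalar of size comparable to $mM^3$ times $E_{44}+O(1/m)$, where $E_{44}$ is the matrix unit.

This gives $(\sigma_1/\sigma_2)(g)\gtrsim m$. Since $\sigma_1\sigma_2(u_t)\asymp t^4$, we also have
\[
(\sigma_1/\sigma_2)(g)\gtrsim\frac{m^2M^6}{m^4M^4}=(M/m)^2.
\]
Together these give $(\sigma_1/\sigma_2)(g)\gtrsim M^{2/3}\ge|st|^{1/3}$.

For large $T$, all the matrices $E_{44}+O(1/T)$ have norm at most $2$, and preserve a cone around $e_4$ in which they shrink lengths by at most a factor of $2$. So a product of such blocks $g_1,\dots,g_r$ has $\sigma_1\ge\prod(\sigma_1(g_l)/4)$. Arguing as in \eqref{eq:gapmult}, for large $T$ we get
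\[
(\sigma_1/\sigma_2)(\rho(b^{i_1}a^{j_1}\cdots b^{i_r}a^{j_r}))\ge\prod_l(T^2|i_lj_l|)^{1/4}.
\]
Since $|b^ia^j|\le2\log_2|ij|+O(1)$, this is the desired estimate for products of blocks. Any element of $\Gamma$ becomes such a product after possibly multiplying it by $b$ on the left and by $a$ on the right.
\end{proof}

\subsection{Non-uniform deformations}

\begin{prop}
Let $\mathcal P=\{\langle a\rangle\}$. There are a relatively Anosov representation $\rho:\Gamma\to\SL(5,\R)$ and sequences $\rho_n,\rho_n'\to\rho$ with $\rho_n(a)=\rho_n'(a)$, such that:
\begin{enumerate}[(a)]
\item each $\rho_n$ is relatively Anosov with the same boundary map as $\rho$, but no subsequence is peripherally stable at any boundary extension of $\rho$;
\item the limit sets $\Lim(\rho'_n)$ accumulate outside of $\Lim(\rho)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j:\Gamma\to\SL(2,\R)$ be faithful and geometrically finite, with $j(a)$ unipotent and $\langle a\rangle$ the only cusp group up to conjugacy. If $\tau:\Gamma\to\SL(3,\R)$ has bounded image, then $j\oplus\tau$ is relatively Anosov. Its limit flags are $L\subset L\oplus\R^3$, for $L$ in the limit set of $j$. Let $\rho$ be the case where $\tau$ is trivial.

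Let $r_n$ be the rotation through $\pi/(2n^3)$, conjugated by $\mathrm{diag}(n,n^{-1})$. Then
\[
r_n\to1,\qquad r_n^{n^3}=\begin{pmatrix}0&-n^2\\ n^{-2}&0\end{pmatrix}.
\]
Put $\tau_n(a)=\Sym^2r_n$, $\tau_n(b)=1$, and $\rho_n=j\oplus\tau_n$. Each $\tau_n$ has bounded image.

For $\gamma=a^{n^3}b^l$ we have $\sigma_1(\tau_n(\gamma))\asymp n^4$. As $l$ increases from $0$, $\sigma_1(j(\gamma))$ starts at size $n^3$, changes by bounded factors, and tends to infinity. So there are $l_n\to\infty$ for which it is comparable to $n^4$. Then $\gap(\rho_n(a^{n^3}b^{l_n}))$ is bounded, while any geodesic word for this element has at least $l_n$ letters. No subsequence satisfies (D2) uniformly, and Theorem \ref{thm:main} gives (a).

For (b), keep the image of $a$, and replace $\tau_n(b)$ by $\Sym^2v_n$, where $v_n=\left(\begin{smallmatrix}1&0\\ n^{-1/4}&1\end{smallmatrix}\right)$. The trace of $r_n^{n^3}v_n$ is $-n^{7/4}$. So the $\R^3$ block of $\rho_n'(a^{n^3}b)$ has eigenvalues of size $n^{7/2},1,n^{-7/2}$, while the $\R^2$ block has norm $O(n^3)$. The attracting flag of this element lies in $\Lim(\rho_n')$, and its line lies in $\R^3$.
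\end{proof}

\subsection{Fillings which do not converge geometrically}

\begin{example}\label{ex:nongeom}
Let $\mathcal P=\{\langle a\rangle\}$ and $\Gamma_n=\Z/n*\Z$ for odd $n$. In $\mathrm{PSL}(2,\R)$, let $\alpha_n$ be rotations through $2\pi/n$ converging to a parabolic $\alpha$. Let $I$ be a small interval away from the fixed point of $\alpha$. For large $n$, all nontrivial powers of $\alpha_n$ move $I$ off a fixed neighborhood of $\overline I$. Let $\beta$ be hyperbolic, with both fixed points in $I$ and large translation length.

Set $\rho_n(a)=\alpha_n^2$ and $\rho_n(b)=\beta$. Since $n$ is odd, $\rho_n$ is faithful on $\Z/n$. The usual ping-pong intervals around the fixed points of $\beta$ are independent of $n$, and Lemma \ref{lem:nest} applied to them shows that the $\rho_n$ are uniformly dominated. So Theorem \ref{thm:main} applies. However, the groups $\rho_n(\langle a\rangle)=\langle\alpha_n\rangle$ converge geometrically to $\langle\alpha\rangle$, which is strictly larger than $\rho(\langle a\rangle)=\langle\alpha^2\rangle$.
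\end{example}

\end{document}
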